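\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title[Disjoint data on a finite time interval]{Regularization strategy for the wave equation with disjoint data on a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse problem for the wave equation on a compact Riemannian manifold is studied with sources on an open set $S$ and receivers on an open set $R$, possibly far from $S$. We show that measurements on a long enough finite time interval always determine the measurements for all times. For disjoint sets this was known under exact controllability. Our proof is an explicit regularization strategy. Given data on $(0,T)$ with an error of size $\epsilon$, it returns the heat kernel between $S$ and $R$ with an error $C\epsilon^\theta$, and $\theta$ can be taken close to $1$ when $T$ is large. We also show that such data determine a closed manifold if the normalized eigenfunctions of frequency $\lambda$ have norm at least $e^{-o(\lambda)}$ on $R$. This is the exact threshold: no bound $e^{-c\lambda}$ with $c>0$ is sufficient.
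\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of a compact Riemannian manifold $(M,g)$ from solutions of the wave equation
$$(\p_t^2-\Delta_g)u(t,x)=0$$
that are generated on a set $S$ and recorded on another set $R$. When $S=R$, the problem is solved by the Boundary Control method \cite{Be,BK,Ta}, and a finite measurement time suffices. The method computes norms of waves from the data. When $S$ and $R$ are disjoint, the data give only inner products between a wave sent from $S$ and a wave sent from $R$. For this reason the finite time results in \cite{LO10,LO14} assume exact controllability, which fails if some ray never meets the source set. We show that the passage from finite to infinite time requires no such assumption. We also find the weakest exponential rate in a lower bound for eigenfunctions that gives uniqueness.

Our starting point is the strategy of Korpela, Lassas and Oksanen \cite{KLO} for the $1+1$ dimensional equation. They apply a Tikhonov regularized inverse to a perturbed matrix of inner products of waves, and they use a bound for the cost of control to match the regularization parameter with the size of the perturbation. We use this idea twice. In Section \ref{sec_unique} the perturbation is an unknown normalization of the eigenfunctions. In Section \ref{sec_reg} it consists of the noise together with all the data after time $T$. In several dimensions the cost of control is exponential in the frequency, and we compensate for this with a Gaussian filter.

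\subsection{Statement of the results}

Let $(M,g)$ be smooth, compact and connected, of dimension $n\ge2$. Let $P=-\Delta_g$, with the Dirichlet condition if $\p M\neq\emptyset$. For $\lambda\ge0$ we write $E_\lambda=\ker(P-\lambda^2)$ and denote the orthogonal projection onto $E_\lambda$ by $\Pi_\lambda$. We consider two cases.
\begin{itemize}
\item \emph{Interior data.} Here $\p M=\emptyset$, the sets $S,R\subset M$ are open and nonempty, $u^f$ solves $(\p_t^2-\Delta_g)u=f$, and $B_\omega v=v|_\omega$ for $\omega=S,R$.
\item \emph{Boundary data.} Here $S,R\subset\p M$ are open and nonempty, $u^f$ solves $(\p_t^2-\Delta_g)u=0$ with $u|_{\p M}=f$, and $B_\omega v=\p_\nu v|_\omega$, where $\nu$ is the inward normal.
\end{itemize}
In both cases $f\in C_0^\infty((0,\infty)\times S)$ and $u^f$ has zero initial data. For $T\in(0,\infty]$ the measurements are modelled by
$$\Lambda^Tf=B_Ru^f|_{(0,T)},$$
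which depends only on $f|_{(0,T)}$. When two manifolds $M_1,M_2$ are compared, their source sets are identified by an isometry, and so are their receiver sets.

For interior data we define the tunnelling exponent of $\omega$ by
$$
\beta(\omega)=\limsup_{\lambda\to\infty}\frac{\log c_\lambda(\omega)}{\lambda},
\qquad
c_\lambda(\omega)=\sup_{0\ne\phi\in E_\lambda}\frac{\norm{\phi}_{L^2(M)}}{\norm{\phi}_{L^2(\omega)}},
$$
where $\lambda^2$ runs over the eigenvalues. It is always finite \cite{DF}.

\begin{theorem}\label{thm_unique}
Let $M_1,M_2$ be closed and let $\Lambda_1^\infty=\Lambda_2^\infty$. Suppose that
\begin{equation}\label{hyp}
\beta_1(R)=\beta_2(R)=0,\quad\text{or}\quad
\beta_1(S)=\beta_2(S)=0,\quad\text{or}\quad
\beta_1(S)=\beta_1(R)=0.
\end{equation}
Then there is an isometry $M_1\to M_2$ that is the identity on $S$ and on $R$.
\end{theorem}

The last alternative places no condition on $M_2$. We show in Appendix A that uniqueness can fail when all four exponents are smaller than a given positive number.

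To state our main result we fix numbers $T_\omega>0$, $\gamma_\omega\ge0$ and $C_0>0$ such that, for $\omega=S,R$ and all $\mu\ge0$,
\begin{equation}\label{low}
\norm{v}_{L^2(M)}\le C_0e^{\gamma_\omega\mu}\norm{B_\omega\cos(t\sqrt P)v}_{L^2((0,T_\omega)\times\omega)},
\qquad v\in\bigoplus_{\lambda\le\mu}E_\lambda.
\end{equation}
This is not an assumption on the geometry. Such numbers exist for every $(M,g,S,R)$ by a theorem of Laurent and L\'eautaud, see Lemma \ref{lem_low}. As they may be increased, any two manifolds satisfy \eqref{low} with common numbers. We write $\gamma=\gamma_S+\gamma_R$ and let
\begin{equation}\label{time}
T_S+T_R+2\gamma<T<\infty.
\end{equation}
We are given $\wt\Lambda=\Lambda^T+\mathcal E$, where the error $\mathcal E$ is an arbitrary bounded operator from $L^2((0,T)\times S)$ to $L^2((0,T)\times R)$. We want to recover the heat kernel
$$H(\tau)=\sum_\lambda e^{-\tau\lambda^2}B_R\Pi_\lambda B_S^*:L^2(S)\to L^2(R),\qquad\tau>0.$$

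\begin{theorem}\label{thm_reg}
Consider interior or boundary data. Let $T$ satisfy \eqref{time}, let $\tau>0$, and let
$$0<\theta<1-\frac{2\gamma}{T-T_S-T_R}.$$
There are maps $\mathcal R_\alpha$, constructed from $\tau,\theta,T,T_S,T_R,\gamma$ and the spaces $L^2(S),L^2(R)$ only, with the following property. For every manifold satisfying \eqref{low} there are $C,\epsilon_0>0$ such that, with $\alpha(\epsilon)=\epsilon^2$,
$$
\sup\big\{\norm{\mathcal R_{\alpha(\epsilon)}(\Lambda^T+\mathcal E)-H(\tau)}:\ \norm{\mathcal E}\le\epsilon\big\}\le C\epsilon^\theta,
\qquad0<\epsilon<\epsilon_0.
$$
\end{theorem}

The map $\mathcal R_\alpha$ is given by formula \eqref{strategy}.

\begin{corollary}\label{cor}
Let $M_1,M_2$ satisfy \eqref{low} with common numbers and let $T$ satisfy \eqref{time}. Then $\Lambda_1^T=\Lambda_2^T$ implies $\Lambda_1^\infty=\Lambda_2^\infty$. Consequently $M_1$ and $M_2$ are isometric in each of the following cases.
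\begin{itemize}
\item[(a)] The interior data agree on $(0,T)$ and \eqref{hyp} holds.
\item[(b)] The boundary data agree on $(0,T)$, the sets $S,R$ have smooth boundaries, and both manifolds satisfy the Hassell--Tao condition $\lambda\norm\phi_{L^2(M)}\le C\norm{\p_\nu\phi}_{L^2(S)}$, $\phi\in E_\lambda$.
\item[(c)] The sets $\Gamma_1,\Gamma_2,\Gamma_3$ are nonempty and open in the boundary, and for each pair $(S,R)=(\Gamma_j,\Gamma_k)$ with $j<k$ the data agree up to a time satisfying \eqref{time}.
\end{itemize}
\end{corollary}

For example, (a) applies to arbitrarily small sets $S,R$ on a surface $M_1$ with Anosov geodesic flow, by \cite{DJN}. We do not claim that the time \eqref{time} is optimal. Also, the rate in Theorem \ref{thm_reg} concerns the heat kernel, and we prove no rate for the metric.

\subsection{Previous literature}

The Boundary Control method was introduced by Belishev \cite{Be} and extended to manifolds by Belishev and Kurylev \cite{BK}. It combines the identity of Blagove\v s\v censki\u\i\ with Tataru's unique continuation theorem \cite{Ta}. We refer to \cite{KKL} for an exposition and to \cite{HLOS} for interior data with $S=R$. The regularized minimization problem of \cite{KLO} goes back to \cite{BKLS,Ok}.

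Lassas and Oksanen proved the infinite time versions of (c) in \cite{LO10} and of (b) in \cite{LO14}. Both papers treat finite times under exact controllability. For interior data and $T=\infty$, uniqueness was shown in \cite{LNOY} when $c_\lambda(S)$ is bounded. The closest result to Theorem \ref{thm_unique} is due to Ylinen \cite{Yl}. He proves uniqueness among the manifolds with $c_\lambda(R)\le C\exp(C\lambda^s)$ for some $s<1$, and among all closed manifolds if such a bound holds on $S$ as well. He also constructs non-isometric closed manifolds with the same data. Theorem \ref{thm_unique} covers the whole range between his hypothesis and exponential growth, including quasi-analytic rates such as $\exp(\lambda/\log\lambda)$. For $n\ge2$ we know of no earlier result that continues disjoint data in time on a general manifold without exact controllability.

Several of our tools are borrowed. Continuation of a response by inverting a matrix built from the response is the principle of realization theory \cite{HK}. It appears in the reduced order models of \cite{DMTZ}, and Lemma \ref{lem_alg} is a regularized form of the skeleton decomposition of a matrix, cf.\ \cite{GTZ}. The balance between the cost $e^{\gamma\mu}$ and the decay $e^{-h\mu^2}$ is as in \cite{LR}, and Gaussian filters in time were used for waves in \cite{Ro,Ta}. Proposition \ref{prop_obs} is a variant of the low frequency estimates in \cite{LL}, for which we give a direct proof. Testing inclusions between domains of influence follows \cite{LO14}, and the final use of distance functions follows \cite{KKL,HLOS}.

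\section{Modification of the regularized control problem}\label{sec_unique}

This section contains the proof of Theorem \ref{thm_unique}. Here $M$ is closed, functions are real valued, and $\norm\cdot_V$ is the norm of $L^2(V)$, with no subscript when $V=M$. We write
$$\sigma(t)=\frac{\sin(t\sqrt P)}{\sqrt P},\qquad M(O,r)=\{x\in M:\ d(x,O)<r\},$$
where $O\subset M$ is open and nonempty and $r>0$. We begin with the heat equation.

\begin{lemma}\label{lem_heat}
Let $\mathcal W$ be the set of pairs $(W,t_0)$ such that $0<t_0\le1$, $W(t)=e^{-tP}w_0$ with $\norm{w_0}\le1$, and
$$\norm{W(t)}_O\le e^{-r^2/4t},\qquad t_0\le t\le1.$$
For every compact $K\subset M(O,r)$ there are $c,C>0$ such that $\norm{W(t)}_K\le Ce^{-c/t}$ for all $(W,t_0)\in\mathcal W$ and $Ct_0\le t\le1$.
\end{lemma}

\begin{proof}
All constants below are independent of $(W,t_0)$, and estimates over an empty time interval are regarded as true. We fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

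\emph{Step 1.} Let $J(x)\in[0,\infty]$ be the supremum of those $a\in\R$ for which there are a neighbourhood $V$ of $x$ and $C\ge1$ with
\begin{equation}\label{rate}
\int_{Ct_0}^1e^{2a/t}\norm{W(t)}_V^2\,dt\le C\qquad\text{for all }(W,t_0)\in\mathcal W.
\end{equation}
Then $J$ is lower semicontinuous and $J\ge r^2/4$ on $O$. If $a<J(x)$, then for some $V$ and $C$ we even have
\begin{equation}\label{rate2}
\sup_{Ct_0\le t\le1}e^{2a/t}\norm{W(t)}_V^2+\int_{Ct_0}^1e^{2a/t}\norm{W(t)}_{H^1(V)}^2\,dt\le C.
\end{equation}
Indeed, let \eqref{rate} hold with $a'>a$, $V'$ and $C'$, and let $\chi\in C_0^\infty(V')$ equal $1$ near $x$. We multiply the identity
$$\p_t\norm{\chi W}^2+2\norm{\nabla(\chi W)}^2=2\norm{W\nabla\chi}^2$$
by $\vartheta(t/(C't_0))e^{2a/t}$ and integrate. This factor and its derivative are $O(e^{2a'/t})$ uniformly in $t_0$, which gives \eqref{rate2}. It therefore suffices to show that $J>0$ on $M(O,r)$.

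\emph{Step 2.} Let $\varphi$ be smooth near $x_0$, put $m=|\nabla\varphi|^2-\varphi$, and suppose that for some $b\ge0$
\begin{equation}\label{convex}
\Hess\varphi\ge-bg,\qquad\langle\nabla\varphi,\nabla m\rangle>(1+2b)m\qquad\text{at }x_0.
\end{equation}
We claim that it is impossible to have $J\ge\varphi$ near $x_0$ and $J(x_0)=\varphi(x_0)$.

Suppose otherwise. We subtract $d(\cdot,x_0)^4$ from $\varphi$ and increase $b$ slightly. Then on a small ball $V$ around $x_0$ we have $J>\varphi$ except at $x_0$, and
$$\Hess\varphi\ge-bg,\qquad\langle\nabla\varphi,\nabla m\rangle-(1+2b)m\ge c_0>0.$$
Let $\chi\in C_0^\infty(V)$ equal $1$ near $x_0$. For small $\eta>0$ we have $J\ge\varphi+2\eta$ on $\supp\nabla\chi$. For $t_1>0$ we define
$$\Phi(t,x)=\frac{\varphi(x)+\eta\rho(t/t_1)}t,\qquad\rho(s)=2\vartheta(s-1)-1,\qquad q=|\nabla\Phi|^2+\p_t\Phi.$$
Thus $\rho=-1$ for $s\le2$ and $\rho=1$ for $s\ge3$. Uniformly in $t_1$,
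$$q=t^{-2}(m+O(\eta)),\qquad\p_tq=t^{-3}(-2m+O(\eta)),\qquad\nabla q=t^{-2}\nabla m.$$

Let $w\in C_0^\infty((0,1)\times V)$ and $v=e^\Phi w$. Then $e^\Phi(\p_t-\Delta_g)w=Q_+v+Q_-v$, where
$$Q_+=-\Delta_g-q,\qquad Q_-=\p_t+2\langle\nabla\Phi,\nabla\,\cdot\,\rangle+\Delta_g\Phi.$$
Integration by parts in space and time gives
\begin{align*}
2\iint Q_+v\,Q_-v&=\iint4\Hess\Phi(\nabla v,\nabla v)+\big(\p_tq+2\langle\nabla\Phi,\nabla q\rangle-\Delta_g^2\Phi\big)v^2,\\
\iint t^{-1}|\nabla v|^2&=\iint t^{-1}vQ_+v+t^{-1}qv^2.
\end{align*}
As $|Q_+v|^2-4bt^{-1}vQ_+v\ge-4b^2t^{-2}v^2$, we obtain
$$\iint|Q_+v+Q_-v|^2\ge\iint(2c_0-C\eta-Ct)t^{-3}v^2.$$
Hence we can fix $\eta>0$ and $0<t_2<1/2$, independently of $t_1$, so that
\begin{equation}\label{carleman}
c_0\iint e^{2\Phi}w^2\le\iint e^{2\Phi}|(\p_t-\Delta_g)w|^2
\end{equation}
whenever $w$ vanishes for $t\ge2t_2$.

Let $t_1=C_1t_0$ with $C_1$ large, and suppose first that $3t_1\le t_2$. We apply \eqref{carleman} to
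$$w=\chi(x)\,\vartheta(t/t_1)\,(1-\vartheta(t/t_2))\,W.$$
Then $(\p_t-\Delta_g)w$ is a sum of three terms. The term with derivatives of $\chi$ is supported where $t\ge t_1$ and $t\Phi\le\varphi+\eta<J$. The term with the derivative of $\vartheta(t/t_1)$ is supported in $t_1\le t\le2t_1$. There $t_1^{-1}e^\Phi\le Ce^{(\varphi-\eta/2)/t}$, and $\varphi-\eta/2<J$ on $\supp\chi$. By \eqref{rate2} and a finite covering, these two terms give bounded contributions to \eqref{carleman} if $C_1$ is large. So does the third term, as it is supported in $t\ge t_2$.

It follows that \eqref{rate} holds near $x_0$ with $a=\varphi(x_0)+\eta/2$ and lower limit $3t_1$. Here the part $t\ge t_2$ of the integral, and the case $3t_1>t_2$, are covered by $\norm{W}\le1$. This contradicts $J(x_0)=\varphi(x_0)$.

\emph{Step 3.} Let $x\in M(O,r)$. We choose a ball $B(z,\varepsilon)\subset O$ and a number $r_1$ with $d(x,z)<r_1<r$. By the Hessian comparison theorem there is $C_2>0$ such that $\Hess d(\cdot,z')\le C_2g$ outside $B(z',\varepsilon/2)$ and the cut locus of $z'$, for all $z'\in M$. Let $\ell=2C_2+1$, and for $0<p_0\le1$ solve
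$$
p'=\frac12\Big(1+\frac{1+\ell p}{1+y}\Big),\qquad y'=\frac1p-\ell y,\qquad p(0)=p_0,\quad y(0)=0.
$$
For $s\ge0$ we have $y\ge0$ and $1/2\le p'\le1+\ell p/2$, so the solution exists near $[0,\infty)$. Put $F=p^2y/(1+y)$. Differentiation gives
\begin{equation}\label{barrier}
F'=p,\qquad p^2-F>0,\qquad p\,(p^2-F)'=(1+\ell p)(p^2-F).
\end{equation}
On $[0,r]$ we have $p\le C(p_0+s)$, and therefore $y(s)\ge c\log(1+s/p_0)$. By dominated convergence, $p\to s/2$ and $F\to s^2/4$ on $[0,r]$ as $p_0\to0$. We fix $p_0$ so that $F(r_1)<r^2/4$, and extend $F$ to a smooth increasing function on $\R$. Note that $F(0)=0$.

Let $r_*$ be the largest number in $[0,r_1]$ such that $J\ge F(r_*-d(\cdot,z))$ on $M$. Suppose that $r_*<r_1$. By lower semicontinuity, equality holds at some $x_0$. Then $x_0\notin O$ and $s=r_*-d(x_0,z)\ge0$. We use Calabi's trick. Let $z'$ lie on a shortest geodesic from $z$ to $x_0$, at distance $\varepsilon/2$ from $z$. The function
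$$\varphi=F\big(r_*-\varepsilon/2-d(\cdot,z')\big)$$
is smooth near $x_0$, and $\varphi\le J$ with equality at $x_0$. Since $F''(s)>0$, \eqref{barrier} shows that \eqref{convex} holds with $b=C_2p(s)$. This contradicts Step 2. Thus $r_*=r_1$ and $J(x)\ge F(r_1-d(x,z))>0$.
\end{proof}

\begin{proposition}\label{prop_obs}
Let $K\subset M(O,r)$ be compact and let $\kappa>0$. There are $c,C>0$ such that for all $v\in L^2(M)$ and $0<h\le1$,
$$\norm{e^{-hP}v}_K\le Ce^{\kappa/h}\norm{\sigma(\cdot)e^{-hP}v}_{(0,r)\times O}+Ce^{-c/h}\norm v.$$
\end{proposition}

\begin{proof}
We may assume that $\norm v=1$, that $h$ is small, and that $w_0=e^{-hP}v$ satisfies $\norm{\sigma(\cdot)w_0}_{(0,r)\times O}\le e^{-\kappa/h}$. Choose $r_1<r$ with $K\subset M(O,r_1)$. We split the integral
$$e^{-tP}w_0=(4\pi)^{-1/2}t^{-3/2}\int_0^\infty se^{-s^2/4t}\sigma(s)w_0\,ds$$
at $s=r$ and use $\norm{\sigma(s)}\le s$. For $t_0:=r^2h/(4\kappa)\le t\le1$ this gives
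$$\norm{e^{-tP}w_0}_O\le Ct^{-3/4}e^{-\kappa/h}+Ce^{-r_1^2/4t}\le C_1e^{-r_1^2/4t},\qquad C_1\ge1.$$
We apply Lemma \ref{lem_heat} to $w_0/C_1$ with $r_1$ in place of $r$. It gives $N,c,C>0$, independent of $h$ and $v$, such that $\norm{e^{-\xi hP}v}_K\le Ce^{-c/h}$ for $\xi\in[N+1,N+2]$. The function $\xi\mapsto\log\norm{e^{-\xi hP}v}_K$ is subharmonic and nonpositive for $\operatorname{Re}\xi>0$. The two constants theorem in this half-plane, slit along $[N+1,N+2]$, gives the claim at $\xi=1$.
\end{proof}

Let $\mathcal C=(O_i,r_i)_{i=1}^k$ be a finite family, and let $T$ be any number larger than all $r_i$. We define
$$M(\mathcal C)=\bigcup_iM(O_i,r_i),\qquad\mathcal F(\mathcal C)=L^2\Big(\bigcup_i(T-r_i,T)\times O_i\Big),$$
and
$$Uf=u^f(T)=\int_0^T\sigma(T-t)f(t)\,dt,\qquad f\in\mathcal F(\mathcal C).$$
By finite speed of propagation, $\supp Uf\subset\overline{M(\mathcal C)}$. For $u_0\in L^2(M)$ and $h,\alpha>0$ we consider
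\begin{equation}\label{min}
I(h,\alpha)=\min_{f\in\mathcal F(\mathcal C)}\Big(\norm{e^{-hP}(Uf-u_0)}^2+\alpha\norm f^2\Big).
\end{equation}
For $h=0$ and $u_0=1$ this is the analogue of the problem in \cite{KLO}. We read the geometry from the rate at which the minimum decays. We say that $u_0$ is \emph{$\mathcal C$-reachable} if for every $\kappa>0$ there are $c,C>0$ such that
$$I(h,e^{-\kappa/h})\le Ce^{-c/h},\qquad0<h\le1.$$

\begin{proposition}\label{prop_test}
If $\supp u_0\subset M(\mathcal C)$, then $u_0$ is $\mathcal C$-reachable. If $u_0$ is $\mathcal C$-reachable, then $\supp u_0\subset\overline{M(\mathcal C)}$.
\end{proposition}

\begin{proof}
The minimizer of \eqref{min} is $f=(U^*e^{-2hP}U+\alpha)^{-1}U^*e^{-2hP}u_0$. The residual $v=e^{-hP}(u_0-Uf)$ satisfies $U^*e^{-hP}v=\alpha f$, and hence
$$I=\norm v^2+\alpha\norm f^2=\langle e^{-hP}v,u_0\rangle.$$
Let $\alpha=e^{-\kappa/h}$. If $\supp u_0\subset M(\mathcal C)$, we cover $\supp u_0$ by compact sets $K_i\subset M(O_i,r_i)$. Since $U^*w$ is a restriction of $\sigma(T-\cdot)w$, Proposition \ref{prop_obs} with $\kappa/4$ in place of $\kappa$ gives
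$$I\le C\big(e^{\kappa/4h}\alpha\norm f+e^{-c/h}\norm v\big)\le C\big(e^{-\kappa/4h}+e^{-c/h}\big)I^{1/2}.$$
This proves the first claim.

Let $V$ be a ball at distance $\delta>0$ from $M(\mathcal C)$, and take $\kappa=\delta^2/2$. The Davies--Gaffney estimate \cite{Da} gives $\norm{e^{-hP}Uf}_V\le e^{-\delta^2/4h}\norm{Uf}\le C\alpha^{1/2}\norm f$. Thus $\norm{e^{-hP}u_0}_V\le CI^{1/2}$. If $u_0$ is $\mathcal C$-reachable, we let $h\to0$ and get $u_0=0$ on $V$.
\end{proof}

The next result uses only one open set. By elliptic unique continuation, restriction to $R$ is injective on $E_\lambda$.

\begin{proposition}\label{prop_spec}
Let $M_1,M_2$ be closed and let $E_\lambda^1|_R=E_\lambda^2|_R$ for all $\lambda\ge0$. Define $A_\lambda:E_\lambda^1\to E_\lambda^2$ by $(A_\lambda\phi)|_R=\phi|_R$. There is an isometry $M_1\to M_2$ that is the identity on $R$ if and only if for every $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that, for all eigenvalues $\lambda^2$,
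\begin{equation}\label{subexp}
\norm{A_\lambda}+\norm{A_\lambda^{-1}}\le C_\varepsilon e^{\varepsilon\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
If the isometry exists, then $A_\lambda$ is unitary. Conversely, assume \eqref{subexp}.

\emph{Step 1.} Let $O_0,O_1,\dots,O_k\subset R$, let $0<r_i<T$, and let $\mathcal C=(O_i,r_i)_{i=1}^k$. We claim that
\begin{equation}\label{incl}
\overline{M_1(O_0,r_0)}\subset M_1(\mathcal C)\quad\text{implies}\quad M_2(O_0,r_0)\subset\overline{M_2(\mathcal C)}.
\end{equation}
For $w\in L^2(R)$ and $\phi\in E_\lambda^1$ we have $\langle w,\phi\rangle=\langle w,A_\lambda\phi\rangle$, that is, $\Pi_\lambda^1w=A_\lambda^*\Pi_\lambda^2w$. Hence $\Pi_\lambda^1U_1f=A_\lambda^*\Pi_\lambda^2U_2f$ for all $f\in L^2((0,T)\times R)$. Let $f_0\in\mathcal F(O_0,r_0)$, and let $I_j$ be the minimum \eqref{min} on $M_j$ with $u_0=U_jf_0$. Since $2\varepsilon\lambda\le h\lambda^2+\varepsilon^2/h$, \eqref{subexp} yields
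$$I_2(h,\alpha)\le C_\varepsilon^2e^{\varepsilon^2/h}I_1(h/2,\alpha)\qquad\text{for every }\varepsilon>0.$$
Under the first inclusion in \eqref{incl}, $U_1f_0$ is $\mathcal C$-reachable. Choosing $\varepsilon$ small for each given $\kappa$, we see that so is $U_2f_0$. Therefore $\supp U_2f_0\subset\overline{M_2(\mathcal C)}$. By Tataru's theorem \cite{Ta}, see also \cite{LNOY}, the functions $U_2f_0$ are dense in $L^2(M_2(O_0,r_0))$. This proves \eqref{incl}.

\emph{Step 2.} Let $x\in M_2$ and $z_0\in R$. We claim that there is $y\in M_1$ such that
\begin{equation}\label{touch}
d_1(y,\cdot)\ge d_2(x,\cdot)\text{ on }R,\quad\text{with equality at }z_0.
\end{equation}
Otherwise the closed ball in $M_1$ with centre $z_0$ and radius $\rho_0=d_2(x,z_0)$ is covered by finitely many open balls $B_1(z_i,\rho_i)$, where $z_i\in R$ and $\rho_i=d_2(x,z_i)>0$. For small $\varepsilon>0$ we then have
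$$\overline{B_1(z_0,\rho_0+2\varepsilon)}\subset\bigcup_{i\ge1}B_1(z_i,\rho_i-\varepsilon),$$
and the balls $O_i=B(z_i,\varepsilon)$, $i\ge0$, are the same subsets of $R$ on both manifolds. We use \eqref{incl} with $r_0=\rho_0+\varepsilon$ and $r_i=\rho_i-2\varepsilon$. It gives $d_2(x,z_i)\le\rho_i-\varepsilon$ for some $i\ge1$, a contradiction.

\emph{Step 3.} If two points $x,x'$ of one manifold satisfy $d(x',\cdot)\ge d(x,\cdot)$ on $R$ with equality at $z_0$, then $x=x'$. This is clear if $x'=z_0$. Otherwise let $\zeta$ be a shortest unit speed geodesic from $z_0$ to $x'$. For small $s>0$ we have $d(x,\zeta(s))\le d(x,z_0)-s$. So $\zeta|_{[0,s]}$ continues to a shortest path from $z_0$ to $x$, and this path must be $\zeta$.

Applying Step 2 to $y$ with the manifolds interchanged, we find $x'\in M_2$ with $d_2(x',\cdot)\ge d_1(y,\cdot)\ge d_2(x,\cdot)$ on $R$ and equality at $z_0$. Thus $x'=x$, and \eqref{touch} is an equality on all of $R$. By symmetry, the relation
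\begin{equation}\label{dist}
d_2(\Psi(y),z)=d_1(y,z),\qquad z\in R,
\end{equation}
defines a bijection $\Psi:M_1\to M_2$. It is the identity on $R$, and it is continuous by compactness.

Fix $y$, and choose $z\in R\setminus\{y\}$ outside the cut loci of $y$ and $\Psi(y)$. For $y'$ near $y$ we have $y'=\exp_z^1(-\frac12\nabla_zd_1(y',z)^2)$, and similarly for $\Psi(y')$. Hence $\Psi=\exp_z^2\circ(\exp_z^1)^{-1}$ is a diffeomorphism near $y$. We differentiate \eqref{dist} in $y$ and let $z$ vary. This shows that $\Psi^*$ preserves the length of all covectors in an open part of the unit sphere at $\Psi(y)$. Two quadratic forms that agree on an open cone are equal, so $\Psi$ is an isometry.
\end{proof}

In particular, eigenvalues and non-normalized eigenfunctions on $R$ determine a manifold within the class $\beta(R)=0$. This problem was solved in \cite{FKU} under a non-trapping condition and a condition on antipodal sets.

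\begin{proof}[Proof of Theorem \ref{thm_unique}]
The Laplace transform of $\Lambda^\infty$ is $B_R(P+s^2)^{-1}B_S^*$. Comparing the poles in $s^2$, we get
\begin{equation}\label{specdata}
B_R\Pi_\lambda^1B_S^*=B_R\Pi_\lambda^2B_S^*,\qquad\lambda\ge0.
\end{equation}
By unique continuation $\Pi_\lambda^jL^2(S)=E_\lambda^j$. Thus $E_\lambda^1|_R=E_\lambda^2|_R$, and $A_\lambda\Pi_\lambda^1w=\Pi_\lambda^2w$ for $w\in L^2(S)$. The latter identity means that $A_\lambda^*$ preserves restrictions to $S$. As $A_\lambda$ preserves restrictions to $R$, we obtain, with superscripts indicating the manifold,
$$\norm{A_\lambda}\le\min\{c_\lambda^1(S),c_\lambda^2(R)\},\qquad\norm{A_\lambda^{-1}}\le\min\{c_\lambda^2(S),c_\lambda^1(R)\}.$$
Each alternative in \eqref{hyp} gives \eqref{subexp}, and so there is an isometry $\Psi$ that fixes $R$.

For $z\in R$ and $x\in S$ the integral kernels satisfy $\Pi_\lambda^1(z,x)=\Pi_\lambda^2(z,x)=\Pi_\lambda^1(z,\Psi^{-1}(x))$. By unique continuation in $z$, every eigenfunction on $M_1$ has the same value at $x$ and $\Psi^{-1}(x)$. Hence $\Psi(x)=x$.
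\end{proof}

\section{Stability of the continuation in time}\label{sec_reg}

We now prove Theorem \ref{thm_reg}, treating interior and boundary data together. The function spaces are complex in this section. We first justify \eqref{low}.

\begin{lemma}\label{lem_low}
If $T_\omega>\max_{x\in M}d(x,\omega)$, then \eqref{low} holds for some $\gamma_\omega$ and $C_0$.
\end{lemma}

\begin{proof}
For interior data choose an open $\omega'\Subset\omega$ with $T_\omega>\max_xd(x,\omega')$. By \cite[Theorem 1.1]{LL} and the energy estimate, there are $C,\kappa,s_0>0$ such that all finite energy solutions of $(\p_t^2+P)u=0$ satisfy
$$
\norm{(u,\p_tu)|_{t=0}}_{L^2\times H^{-1}}\le Ce^{\kappa s}\mathcal O(u)+\frac Cs\norm{(u,\p_tu)|_{t=0}}_{H^1\times L^2},\qquad s\ge s_0.
$$
Here $\mathcal O(u)=\norm u_{L^2((-T_\omega,T_\omega);H^1(\omega'))}$ for interior data and $\mathcal O(u)=\norm{\p_\nu u}_{L^2((-T_\omega,T_\omega)\times\omega)}$ for boundary data. We take $u=\cos(t\sqrt P)v$, which is even in $t$, and absorb the last term by choosing $s$ to be a large multiple of $1+\mu$. This proves the claim for boundary data. For interior data we also use
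$$\norm{u(t)}_{H^1(\omega')}^2\le C\norm{u(t)}_{H^2(M)}\norm{u(t)}_{L^2(\omega)}\le C(1+\mu^2)\norm v\,\norm{u(t)}_{L^2(\omega)}$$
and divide by $\norm v$.
\end{proof}

The following lemma concerns bounded operators between Hilbert spaces. The operators $X$ and $Y$ enter only the error bound, and they need not be known.

\begin{lemma}\label{lem_alg}
Let $L=XK$ and $N=KY$. Let $\wt K,\wt L,\wt N$ differ from $K,L,N$ by at most $\eta$ in norm, and put $Z_\alpha=(\wt K^*\wt K+\alpha)^{-1}\wt K^*$, $\alpha>0$. Then
$$\norm{\wt LZ_\alpha\wt N-XKY}\le(1+\norm X)(1+\norm Y)\Big(\frac{\sqrt\alpha}2+3\eta+\frac{\eta^2}{2\sqrt\alpha}\Big).$$
\end{lemma}

\begin{proof}
By the spectral theorem,
$$\norm{Z_\alpha}\le\frac1{2\sqrt\alpha},\qquad\norm{Z_\alpha\wt K}\le1,\qquad\norm{\wt KZ_\alpha}\le1,\qquad\norm{\wt KZ_\alpha\wt K-\wt K}\le\frac{\sqrt\alpha}2.$$
We have $\wt L=X\wt K+D_1$ and $\wt N=\wt KY+D_2$, where $\norm{D_1}\le(1+\norm X)\eta$ and $\norm{D_2}\le(1+\norm Y)\eta$. The claim follows from
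\[
\wt LZ_\alpha\wt N-XKY=X(\wt KZ_\alpha\wt K-K)Y+X\wt KZ_\alpha D_2+D_1Z_\alpha\wt KY+D_1Z_\alpha D_2.\qedhere
\]
\end{proof}

Next we extract functions of $P$ from the data. The operators $B_\omega(1+P)^{-1}$ are bounded, and hence
\begin{equation}\label{mult}
\norm{B_Rm(\sqrt P)B_S^*}\le C\sup_{\lambda\ge0}(1+\lambda^2)^2|m(\lambda)|.
\end{equation}
Green's formula gives, for both kinds of data,
\begin{equation}\label{duhamel}
\Pi_\lambda u^f(t)=\int_0^t\frac{\sin\lambda s}\lambda\,\Pi_\lambda B_S^*f(t-s)\,ds.
\end{equation}
We fix $\delta>0$ and $T'$ such that
\begin{equation}\label{delta}
\theta<1-2\gamma/\delta,\qquad T_S+T_R+\delta<T'<T.
\end{equation}
For an even $\psi\in C_0^\infty(-T',T')$ and $w\in C_0^\infty(S)$ we put $f(t)=\psi'(t-T')w$ and define
$$\wt\Lambda[\psi]w=\frac1{T-T'}\int_{T'}^T\Big((\wt\Lambda f)(t)-(T-t)(\wt\Lambda\p_tf)(t)\Big)dt.$$
For exact data the integrand is $-\p_t((T-t)\Lambda^Tf)$, so the result is $B_Ru^f(T')$. As $f(T')=0$, the smooth function $u^f(T')$ is in the domain of $P$. We may thus apply $B_R$ to its eigenfunction expansion. Integrating by parts in \eqref{duhamel}, we find
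\begin{equation}\label{extract}
\Lambda^T[\psi]=B_R\hat\psi(\sqrt P)B_S^*,\qquad\hat\psi(\lambda)=\int_0^\infty\psi(s)\cos(\lambda s)\,ds.
\end{equation}
Moreover, $\norm{\mathcal E[\psi]}\le C\norm{\mathcal E}\norm\psi_{C^2}$. In particular $\wt\Lambda[\psi]$ extends to a bounded operator from $L^2(S)$ to $L^2(R)$.

For small $\alpha=\epsilon^2$ we choose
\begin{equation}\label{param}
h=\frac{\delta^2}{4|\log\epsilon|},\qquad\mu=\frac\delta{2h}.
\end{equation}
Then $e^{-\delta^2/4h}=e^{-h\mu^2}=\epsilon$ and $e^{\gamma\mu}=\epsilon^{-2\gamma/\delta}$. Let $\chi\in C_0^\infty(-T',T')$ be even and equal to $1$ for $|s|\le T_S+T_R+\delta$. We define
$$
\psi_t(s)=\frac{e^{-(s-t)^2/4h}+e^{-(s+t)^2/4h}}{\sqrt{4\pi h}},\qquad\wt k(t)=\wt\Lambda[\chi\psi_t].
$$
We compare $\wt k$ with
$$k(t)=B_R\Pi\cos(t\sqrt P)e^{-hP}B_S^*,\qquad\Pi=\sum_{\lambda\le\mu}\Pi_\lambda.$$
Below, the constants $C$ and $p$ may change from line to line. They are independent of $\epsilon$ and $\mathcal E$.

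\begin{proposition}\label{prop_k}
Let $\norm{\mathcal E}\le\epsilon$ with $\epsilon$ small. Then
$$\norm{\p_t^j(\wt k-k)(t)}\le Ch^{-p}\epsilon,\qquad|t|\le T_S+T_R,\quad j=0,1,2.$$
\end{proposition}

\begin{proof}
We have $\hat\psi_t(\lambda)=\cos(t\lambda)e^{-h\lambda^2}$. By \eqref{extract} the difference consists of three terms. The noise contributes $\mathcal E[\chi\p_t^j\psi_t]$, of norm at most $Ch^{-p}\epsilon$. On the support of $1-\chi$ we have $|s\pm t|\ge\delta$. So by \eqref{mult} the cutoff $\chi$ contributes at most
$$C\norm{(1-\chi)\p_t^j\psi_t}_{W^{4,1}(\R)}\le Ch^{-p}e^{-\delta^2/4h}.$$
The frequencies $\lambda>\mu$ contribute at most $C\sup_{\lambda>\mu}(1+\lambda^2)^3e^{-h\lambda^2}\le Ch^{-p}e^{-h\mu^2}$. The claim follows from \eqref{param}.
\end{proof}

Let $\Gamma$ be the positively oriented boundary of $\{z\in\mathbb C:\operatorname{dist}(z,(-\infty,0])<1\}$. For $z\in\Gamma$, $f\in L^2((0,T_S)\times S)$, $w\in L^2(S)$ and $0<t<T_R$ we define
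\begin{gather*}
(\wt K_zf)(t)=\frac12\int_0^{T_S}(z-\p_t^2)\big(\wt k(t+s)+\wt k(t-s)\big)f(s)\,ds,\\
\wt Lf=\int_0^{T_S}\wt k(s)f(s)\,ds,\qquad(\wt Nw)(t)=\wt k(t)w.
\end{gather*}
For $\alpha$ so small that $h\le\tau/2$, the regularization strategy is
\begin{equation}\label{strategy}
\mathcal R_\alpha(\wt\Lambda)=\frac1{2\pi i}\int_\Gamma e^{(\tau-h)z}\,\wt L\,(\wt K_z^*\wt K_z+\alpha)^{-1}\wt K_z^*\,\wt N\,dz.
\end{equation}
The integral converges in norm and depends continuously on $\mathcal E$.

\begin{proposition}\label{prop_res}
Let $\norm{\mathcal E}\le\epsilon$ with $\epsilon$ small, and let $\alpha=\epsilon^2$. For all $z\in\Gamma$,
$$
\norm{\wt L(\wt K_z^*\wt K_z+\alpha)^{-1}\wt K_z^*\wt N-B_R\Pi e^{-hP}(P+z)^{-1}B_S^*}\le C(1+|z|)^2h^{-p}\epsilon^{1-2\gamma/\delta}.
$$
\end{proposition}

\begin{proof}
In this proof $P$ and $B_\omega$ are restricted to the finite dimensional space $\Pi L^2(M)$. On this space let $O_\omega v=B_\omega\cos(t\sqrt P)v$, viewed as an element of $L^2((0,T_\omega)\times\omega)$. By \eqref{low}, $O_\omega$ has the left inverse $O_\omega^+=(O_\omega^*O_\omega)^{-1}O_\omega^*$, and $\norm{O_\omega^+}\le C_0e^{\gamma_\omega\mu}$.

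Define $K_z,L,N$ as above with $k$ in place of $\wt k$. The product formula for cosines, which is the Blagove\v s\v censki\u\i\ identity in this setting, gives
$$K_z=O_R(P+z)e^{-hP}O_S^*,\qquad L=B_Re^{-hP}O_S^*,\qquad N=O_Re^{-hP}B_S^*.$$
Let
$$X=B_R(P+z)^{-1}O_R^+,\qquad Y=(O_S^+)^*(P+z)^{-1}B_S^*.$$
Then $L=XK_z$, $N=K_zY$ and $XK_zY=B_Re^{-hP}(P+z)^{-1}B_S^*$. We have $\norm{(P+z)^{-1}}\le1$ on $\Gamma$ and $\norm{B_\omega}\le C(1+\mu^2)$. Therefore
$$(1+\norm X)(1+\norm Y)\le Ch^{-p}e^{\gamma\mu}=Ch^{-p}\epsilon^{-2\gamma/\delta}.$$
By Proposition \ref{prop_k}, Lemma \ref{lem_alg} applies with $\eta=C(1+|z|)h^{-p}\epsilon$. Since $\sqrt\alpha=\epsilon$, it gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
By the residue theorem,
$$\frac1{2\pi i}\int_\Gamma e^{(\tau-h)z}B_R\Pi e^{-hP}(P+z)^{-1}B_S^*\,dz=B_R\Pi e^{-\tau P}B_S^*.$$
By \eqref{mult} and $\tau\ge h$, the right-hand side differs from $H(\tau)$ by at most $Ch^{-p}\epsilon$. The function $(1+|z|)^2e^{(\tau-h)z}$ is integrable on $\Gamma$, uniformly for $h\le\tau/2$. Hence Proposition \ref{prop_res} and \eqref{param} give
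$$\norm{\mathcal R_{\alpha(\epsilon)}(\wt\Lambda)-H(\tau)}\le C|\log\epsilon|^p\epsilon^{1-2\gamma/\delta}.$$
By \eqref{delta} this is at most $C\epsilon^\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The same maps $\mathcal R_\alpha$ serve for both manifolds. Taking $\mathcal E=0$ and $\alpha\to0$, we get $H_1(\tau)=H_2(\tau)$ for every $\tau>0$. A Dirichlet series determines its exponents and coefficients, so \eqref{specdata} holds.

Let $f\in C_0^\infty((0,\infty)\times S)$ and $t_0>0$. Using a cutoff in time we write $f=f_1+f_2$, where $f_1$ is supported in $t<t_0$ and $f_2$ in $t>t_0-T/2$. By translation invariance, $\Lambda^T$ determines $B_Ru^{f_2}(t_0)$. The function $u^{f_1}(t_0)$ is in the domain of $P$. Thus \eqref{duhamel} and \eqref{specdata} show that $B_Ru^{f_1}(t_0)$ is the same on both manifolds. Hence $\Lambda_1^\infty=\Lambda_2^\infty$.

Now (a) follows from Theorem \ref{thm_unique}. Statements (b) and (c) with $T=\infty$ are proved in \cite{LO14} and \cite{LO10}, respectively.
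\end{proof}

\section*{Appendix A: The threshold in Theorem \ref{thm_unique}}

The failure of uniqueness on general closed manifolds is due to Ylinen \cite{Yl}, and we claim no priority for it. We need examples whose tunnelling exponents are small, so we give a self-contained construction. It uses the classical symmetry of words in two unimodular matrices under reversal, cf.\ \cite{Ho}.

\begin{proposition}
Let $n\ge2$ and $\beta_0>0$. There are non-isometric closed $n$-manifolds $M_1,M_2$ such that $\Lambda_1^\infty=\Lambda_2^\infty$ and $\beta_j(S),\beta_j(R)<\beta_0$ for $j=1,2$.
\end{proposition}

\begin{proof}
Let $a\in C_0^\infty(0,1/4)$ satisfy $0\le a\le1$ and be symmetric about no point. For $0<\varepsilon\le1$ we define on $\R/10\mathbb Z$
$$\rho_j(x)=1+\varepsilon\sum_{i\in D_j}a(x-i),\qquad D_1=\{0,3,7,9\},\quad D_2=\{0,4,7,8\}.$$
Let $F$ be a flat torus of dimension $n-1$, and let $M_j=(\R/10\mathbb Z)\times F$ have the metric $dx^2+\rho_j^2g_F$. The metrics agree on $S=(0,3)\times F$ and on $R=(5,8)\times F$.

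\emph{The data agree.} Let $s>0$ and $w\in C_0^\infty(S)$. We expand the equation $(P+s)v=w$ in the eigenfunctions of $F$. For an eigenvalue $\nu\ge0$ of $F$ we get
$$-(\rho_j^{n-1}y')'+(\nu\rho_j^{n-3}+s\rho_j^{n-1})y=\rho_j^{n-1}w_\nu.$$
Let $A$ and $B$ be the transfer matrices of the homogeneous equation for $(y,\rho_j^{n-1}y')$ over a cell $[i,i+1]$ with $i\in D_j$ and $i\notin D_j$, respectively. They have determinant $1$. The transfer matrices $X_j$ over $[3,5]$ and $Y_j$ over $[8,10]$ are $X_1=Y_2=BA$ and $X_2=Y_1=AB$. Let $\xi_j$ be the Cauchy data of $y$ at $x=5$. Computing the data at $x=3$ in both directions around the circle, we get
$$Q_j\xi_j=\xi_0,\qquad Q_j=X_j^{-1}-B^2AY_jAB^2,$$
where $\xi_0$ depends on the source but not on $j$. The matrix $Q_j$ is invertible, since the homogeneous equation has no nonzero periodic solution.

Put $G=AB-BA$. The Cayley--Hamilton theorem gives $AGA=BGB=G$ and $X_j^{-1}=(\tr X_j)I-X_j$. Hence
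$$Q_1-Q_2=G-B^2AGAB^2=0.$$
So $\xi_1=\xi_2$, and the two solutions agree on $(5,8)$. Thus $B_R(P+s)^{-1}B_S^*$ is the same on both manifolds for all $s>0$, and $\Lambda_1^\infty=\Lambda_2^\infty$.

\emph{The manifolds are not isometric.} The scalar curvature is a nonzero multiple of $(\rho_j^{n/2})''/\rho_j^{n/2}$, which is a non-constant function of $x$. An isometry would therefore map $\p_x$ to $\pm\p_x$ at some point. It would then map an $x$-circle, which is a geodesic, to an $x$-circle by $x\mapsto\pm x+c$. Since $\operatorname{Ric}(\p_x,\p_x)=-(n-1)\rho_j''/\rho_j$, the functions $\rho_1(x)$ and $\rho_2(\pm x+c)$ are positive periodic solutions of the same equation $\rho''=q\rho$. Their quotient is monotone and periodic, and both have minimum $1$, so they are equal. The copies of $a$ are more than $3/4$ apart, so each copy is mapped onto a copy. The minus sign is excluded by the choice of $a$. The plus sign is excluded because the cyclic sequences of gaps, $(3,4,2,1)$ for $D_1$ and $(4,3,1,2)$ for $D_2$, are different.

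\emph{The exponents are small.} A nonzero component $y$ of a real eigenfunction in $E_\lambda$ satisfies
$$y''+(n-1)\frac{\rho_j'}{\rho_j}y'+qy=0,\qquad q=\lambda^2-\frac\nu{\rho_j^2},\qquad0\le\nu\le(1+\varepsilon)^2\lambda^2.$$
Define $b>0$ by $b^2=\lambda^2-\nu+4\varepsilon\lambda^2+1$. Then $b^2\ge\varepsilon\lambda^2+1$ and $|q-b^2|\le12\varepsilon\lambda^2+1$. So the energy $\mathfrak e=(y')^2+b^2y^2$ satisfies
$$|\mathfrak e'|\le\big(C+|q-b^2|/b\big)\mathfrak e\le C(1+\sqrt\varepsilon\lambda)\mathfrak e,$$
with $C$ independent of $\varepsilon,\lambda,\nu$. Let $V$ be $(1,3)$ or $(5,7)$. On $V$ we have $y''=(\nu-\lambda^2)y$, whence $\int_V\mathfrak e\le C(1+\lambda)^4\int_Vy^2$. It follows that
$$\int_0^{10}y^2\rho_j^{n-1}dx\le C(1+\lambda)^4e^{C\sqrt\varepsilon\lambda}\int_Vy^2dx.$$
We sum over an orthonormal basis of eigenfunctions of $F$ and obtain $\beta_j(S),\beta_j(R)\le C\sqrt\varepsilon$. This is less than $\beta_0$ for small $\varepsilon$.
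\end{proof}

\end{document}
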